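# A first-moment proof that chemical distance is at least linear in long-range percolation with s > 2d

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that in long-range percolation on $\mathbb Z^d$ with exponent $s>2d$, graph distance grows at least linearly in Euclidean distance. His proof and its later refinements use multiscale renormalization. We give a half-page proof that uses one expectation and the AM–GM inequality. The same argument gives a tail bound of the optimal order $r^{2d-s}$.

## 1. Introduction

Let $d\ge1$ and let $|\cdot|$ be the Euclidean norm. (Any other norm changes only the constants.) Each pair $\{u,v\}$ of distinct points of $\mathbb Z^d$ is an *edge*. It is *open* with probability $p_{uv}=p_{vu}$, independently of all other edges. Let $D$ be the distance in the graph of open edges, with $D=\infty$ between different components. The standard hypothesis is

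$$
p_{uv}\le \beta\,|u-v|^{-s}\quad\text{for all }u\ne v,\qquad\text{where } 0<\beta<\infty,\ s>2d. \tag{H}
$$

**Berger's theorem** [3, Theorem 1]. *Suppose that $p_{uv}=p_{u-v}$ and that $|z|^s p_z$ has a finite positive limit as $|z|\to\infty$, for some $s>2d$. Then almost surely*

$$
\liminf_{|x|\to\infty}\frac{D(0,x)}{|x|}>0 .
$$

These assumptions imply (H). So does the assumption $p_z=|z|^{-s+o(1)}$ in the abstract of [3], after decreasing $s$ slightly.

### Previous results and proofs

Benjamini and Berger [2] proved linear growth for $d=1$. Coppersmith, Gamarnik and Sviridenko [4] proved a lower bound $|x|^\eta$, with $0<\eta<1$, in every dimension. Berger [3] proved the linear bound. Bäumler [1] later proved a matching upper bound and a shape theorem in the supercritical phase.

Berger's proof has four stages:

1. Define good blocks recursively on the scales $M(k!)^2$, and bound the probability of a bad block by induction.
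2. Show by a second induction that paths inside good blocks are slow, cutting the paths around bad sub-blocks.
3. Treat paths that leave their block.
4. Conclude with Kingman's subadditive ergodic theorem and a finite net of directions.

This scheme was adapted to inhomogeneous models in [6, 9]. The most streamlined proof I know is Lüchtrath's [10]. It avoids Kingman's theorem but keeps the first three stages. It also covers many correlated models that are not treated here. For long-range percolation it gives, for some $c>0$,

$$
\mathbb P\big(\exists x:\ |x|\ge r,\ D(0,x)\le c|x|\big)\le r^{2d-s+o(1)} .
$$

### What is new

The main contribution is the proof in Section 2. It uses no blocks, scales, induction, correlation inequality or ergodic theorem, and it quotes no result about percolation. It also proves a stronger statement under a weaker hypothesis.

Throughout, a *path* is a sequence $0=x_0,x_1,\dots,x_n$ of distinct points, with $n\ge1$, such that every edge $\{x_{j-1},x_j\}$ is open. We write $n$ for its number of edges and

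$$
L=\sum_{j=1}^n|x_j-x_{j-1}|
$$

for its Euclidean length.

**Theorem 1.** *Suppose that for some $a>d$ and $0<A<\infty$,*

$$
\sum_{u\ne v}p_{uv}\,|u-v|^a\le A\qquad\text{for all } v\in\mathbb Z^d. \tag{1}
$$

*Then almost surely there is a finite $M>0$ such that every path satisfies $L\le Mn$. In particular, $D(0,x)\ge |x|/M$ for all $x$.*

Under (H), condition (1) holds for every $a\in(d,s-d)$. This interval is nonempty exactly because $s>2d$. Hence Theorem 1 contains Berger's theorem.

Section 3, which is not needed for Berger's theorem, gives a deterministic constant and removes the $o(1)$ from the tail bound.

**Theorem 2.** *Under (H) there are $c,C>0$, depending only on $d,s,\beta$, such that for all $r\ge1$,*

$$
\mathbb P\big(\exists x:\ |x|\ge r,\ D(0,x)\le c|x|\big)\le C\,r^{2d-s}.
$$

*In particular, $\liminf_{|x|\to\infty}D(0,x)/|x|\ge c$ almost surely.*

### Credit for ideas

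The viewpoint comes from greedy lattice animals and paths [5, 11], where one bounds the mass that a path can collect per unit of length. Gouéré and Marchand [7] used it to bound the speed of a continuum growth model. Their Lemma 2.1 is a first-moment bound over ordered tuples of collected points. Ranking weights by size is familiar from heavy-tailed last-passage percolation [8].

Here the masses are the lengths of the path's own edges. A single polynomially weighted sum controls the $m$-th longest edge of every path, and the resulting bound on $L$ closes on itself. No result from these papers is used.

## 2. Proof of Theorem 1

Fix $b$ with $d<b<a$, and put

$$
\theta=\frac ba<1,\qquad B=\sum_{z\in\mathbb Z^d\setminus\{0\}}|z|^{-b}<\infty,\qquad \lambda=2AB .
$$

**Step 1: one expectation.** An *$m$-list* is a sequence $(u_1,v_1),\dots,(u_m,v_m)$ such that the $\{u_i,v_i\}$ are distinct edges and $v_i\ne v_{i-1}$ for each $i$, where $v_0=0$. Consecutive edges need not touch. Define

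$$
Z_m=\sum_{m\text{-lists}}\ \prod_{i=1}^m \mathbf 1\big[\{u_i,v_i\}\text{ is open}\big]\,\frac{|u_i-v_i|^a}{|v_i-v_{i-1}|^b}.
$$

The edges of a list are distinct, so they are all open with probability $\prod_i p_{u_iv_i}$. After taking expectations, drop the distinctness constraint. Summing over each $u_i$ gives a factor at most $A$, by (1). Summing next over $v_m,\dots,v_1$ gives a factor $B$ each time. Thus

$$
\mathbb E Z_m\le (AB)^m. \tag{2}
$$

So $S=\sum_{m\ge1}\lambda^{-m}Z_m$ has mean at most $1$ and is almost surely finite. With $K=\lambda(1+S)$, we have $Z_m\le K^m$ for all $m\ge 1$.

**Step 2: the $m$ longest edges.** Take any path, and sort its edge lengths as $\ell_1\ge\dots\ge\ell_n$, breaking ties arbitrarily. Fix $m\le n$. Write the $m$ longest edges as $(u_1,v_1),\dots,(u_m,v_m)$, in the order and direction in which the path crosses them. The path is self-avoiding, so this is an $m$-list of open edges.

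The path visits $0,v_1,\dots,v_m$ in this order, so the triangle inequality gives $\sum_i|v_i-v_{i-1}|\le L$. By AM–GM, $\prod_i|v_i-v_{i-1}|\le (L/m)^m$. This one list therefore contributes at least $\ell_m^{am}(L/m)^{-bm}$ to $Z_m$. Rearranging,

$$
\ell_m\le Z_m^{1/(am)}\Big(\frac Lm\Big)^{\theta}. \tag{3}
$$

**Step 3: sum over $m$.** Since $Z_m\le K^m$ and $\sum_{m=1}^n m^{-\theta}\le n^{1-\theta}/(1-\theta)$,

$$
L=\sum_{m=1}^n\ell_m\le \frac{K^{1/a}}{1-\theta}\,L^{\theta}\,n^{1-\theta}.
$$

Hence $L\le Mn$, where $M=\big(K^{1/a}/(1-\theta)\big)^{1/(1-\theta)}$ does not depend on the path.

Finally, if $0<D(0,x)<\infty$, a geodesic from $0$ to $x$ is a path with $n=D(0,x)$ and $L\ge|x|$. So $D(0,x)\ge|x|/M$. In the remaining cases this inequality is trivial. ∎

## 3. Proof of Theorem 2

We repeat Step 3, treating the longest edge separately. Put $\delta=s-2d$ and choose

$$
b=d+\delta/4,\qquad a=d+3\delta/4 .
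$$

Then $d<b<a<s-d$, so (1), (2) and (3) hold, with $A$ and $B$ depending only on $d,s,\beta$. Also $2a(1-\theta)=2(a-b)=\delta$.

Let $Y=\sum_{m\ge2}\lambda^{-m}Z_m$ and $T=Y^{1/(2a)}$. By (2), $\mathbb EY\le1$. Recall that $t^q\le 1+qt$ for $t\ge0$ and $0<q\le1$. For $m\ge2$ we have $Z_m\le\lambda^mY$, and so

$$
Z_m^{1/(am)}\le\lambda^{1/a}\,T^{2/m}\le\lambda^{1/a}\Big(1+\frac{2T}{m}\Big).
$$

Insert this in (3) and sum over $2\le m\le n$, using $\sum_{m\ge2}m^{-1-\theta}\le1/\theta$. Add $\ell_1$ and divide by $L$. This shows that every path satisfies

$$
1\le\frac{\ell_1}{L}+\kappa\Big(\frac nL\Big)^{1-\theta}+\frac{\kappa\,T}{L^{1-\theta}},
\qquad\text{where }\kappa=\lambda^{1/a}\max\Big\{\frac1{1-\theta},\frac2\theta\Big\}. \tag{4}
$$

Define $c$ by $\kappa c^{1-\theta}=1/3$. Suppose that $D(0,x)\le c|x|$ for some $x$ with $|x|\ge r$. A geodesic to $x$ has $L\ge r$ and $n\le cL$, so the middle term in (4) is at most $1/3$. One of the other two terms is therefore at least $1/3$.

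*Case 1: the last term is at least $1/3$.* Then $Y\ge(3\kappa)^{-2a}r^{\delta}$. By Markov's inequality, this has probability at most $(3\kappa)^{2a}r^{-\delta}$.

*Case 2: $\ell_1\ge L/3$.* Then the longest edge is an open edge $\{v,v+z\}$ with $|z|\ge r/3$ and $|v|\le L\le3|z|$. For each $z$ there are at most $(7|z|)^d$ such $v$. The probability that such an open edge exists is at most

$$
7^d\beta\sum_{|z|\ge r/3}|z|^{d-s}\le C'r^{-\delta},
$$

where $C'=C'(d,s,\beta)$, because $s-d=d+\delta$.

Adding the two estimates proves the tail bound. The events in Theorem 2 decrease as $r$ increases, and their probabilities tend to $0$. So almost surely one of them fails, which gives $\liminf D(0,x)/|x|\ge c$. ∎

## 4. Remarks

**The order $r^{2d-s}$ is optimal.** Suppose, in addition to (H), that nearest-neighbour edges are always open and that $p_{uv}\ge\beta'|u-v|^{-s}$ for some $\beta'>0$. Fix $c\in(0,1)$, and let $U$ and $V$ be the lattice $\ell^1$-balls of radius $c|x|/3$ around $0$ and $x$. They are disjoint. For large $|x|$, any open edge between them gives $D(0,x)\le 2c|x|/3+1\le c|x|$. There are of order $|x|^{2d}$ candidate edges, each of length at most $2|x|$. Hence, for some $c'>0$ and all large $|x|$,

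$$
\mathbb P\big(D(0,x)\le c|x|\big)\ge1-\exp\Big(-\sum_{u\in U,\,v\in V}p_{uv}\Big)\ge c'|x|^{2d-s}.
$$

**What the proof of Theorem 1 uses.** Independence enters only through the bound $\mathbb P(e_1,\dots,e_m\text{ open})\le\prod_i p_{e_i}$ for distinct edges. The geometry enters only through the triangle inequality and the finiteness of $B$. The same proof therefore works on any countable metric space $(X,\rho)$ with a base point, provided that (1) holds with $\rho(u,v)$ in place of $|u-v|$ and that $\sup_v\sum_{u\ne v}\rho(u,v)^{-b}<\infty$ for some $0<b<a$.
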